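# A short proof of the Borel–de Siebenthal classification for affine reflection systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kus and Venkatesh classified the maximal closed subroot systems of irreducible affine reflection systems in seven theorems, organized by type and by gradient. We derive the whole classification, including the non-reduced case, from one dichotomy. A maximal closed subsystem is either the kernel of an additive map to $\mathbb Z/p$, or it comes from a subsystem of the finite root system or from a cut in a graph. The proof uses only textbook facts about finite root systems. It also corrects one condition in type $B$.

## 1. Introduction

**Known results.** Borel and de Siebenthal [BdS] found the maximal closed subsystems of finite root systems. For affine root systems the problem was studied by Felikson, Retakh and Tumarkin [FRT] and by Dyer and Lehrer [DL], and it was completed by Roy and Venkatesh [RV].

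Kus and Venkatesh [KV] treated affine reflection systems of arbitrary nullity. They assume that the finite root system has rank at least two, and make a mild assumption in types $B_2$ and $BC_2$. To my knowledge, theirs is the only proof in this generality. Habib [H] later used their framework for a related problem, the classification of subsystems that are maximal among all root subsystems.

The proof in [KV] first studies the *gradient* of a subsystem, which is its image in the finite root system. The gradient need not be closed, so a theory of "semi-closed" subsystems is developed. Seven classification theorems are then proved one by one.

**What is new.** We give a shorter proof under the same hypotheses. We choose a translation group $T$ and ask whether a closed subsystem contains every short root modulo $T$.

- If it does, it is the kernel of an additive map. One argument proves this in all types, twisted or not, reduced or not (§3).
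- If it does not, a short argument places it inside the lift of a finite subsystem (§4) or, in types $B$ and $BC$, inside a cut (§5).

We need no analysis of semi-closed subsystems, no structure theory of subsystems, and no separate proof for $BC_n$. No group is assumed to be finitely generated, and no result of [KV] is used.

In §6 we read off the seven theorems of [KV] and their toroidal corollary. One of the theorems needs a correction, as we show by a counterexample. The numbering and wording of [KV] refer to its arXiv version.

Some ingredients are familiar. Subsystems are described by sublattices in [FRT], and by a subgroup and a linear function in [DL, RV, KV]. Encoding classical roots as edges of a graph is also standard [Z].

## 2. Setting and statement

Let $\Delta$ be an irreducible finite root system of rank $n\ge2$, possibly non-reduced, in a Euclidean space $V$. Put $Q=\mathbb Z\Delta$. An *extension datum* is a family of nonempty subsets $\Lambda_\alpha$ ($\alpha\in\Delta$) of a real vector space $Y$ such that $0\in\Lambda_\alpha$ for indivisible $\alpha$, and

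$$\Lambda_\beta-(\beta,\alpha^\vee)\Lambda_\alpha\subseteq\Lambda_{s_\alpha\beta}\qquad(\alpha,\beta\in\Delta).\tag{1}$$

Here $kX=\{kx:x\in X\}$. Put

$$R=\{\alpha+x:\alpha\in\Delta,\ x\in\Lambda_\alpha\}\subseteq V\oplus Y,$$

and let $\pi:R\to\Delta$ be the projection. Extend the inner product to $V\oplus Y$ with radical $Y$. Then (1) says that $R$ is stable under the reflections $s_a$, $a\in R$.

Up to isomorphism, the real roots of an irreducible affine reflection system always come from an extension datum in this way [LN, Theorem 4.6]. As in [KV], this description is our starting point. The case $Y=0$ gives $R=\Delta$.

A *closed subsystem* is a set $\Psi\subseteq R$ such that, for all $a,b\in\Psi$, we have $s_ab\in\Psi$, and $a+b\in\Psi$ whenever $a+b\in R$. In particular $\Psi=-\Psi$. It is *maximal* if it is maximal among the closed subsystems different from $R$. A maximal one is nonempty, since $\{\pm a\}$ is closed for a longest root $a$. The gradient $\pi(\Psi)$ is stable under its own reflections.

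Call the roots of minimal length *short*, and the other indivisible roots *long*. Write $\Delta_s$ and $R_s$ for the sets of short roots. In types $B_n$ and $BC_n$, the short, long and divisible roots are $\pm e_i$, $\pm e_i\pm e_j$ and (for $BC_n$) $\pm2e_i$. Type $C_n$ means $n\ge3$.

Since $0\in\Lambda_\alpha$ for indivisible $\alpha$, (1) shows that $\Lambda_\beta$ is constant on Weyl group orbits. So it depends only on the length of $\beta$. Write $S,L,D$ for its values on short, long and divisible roots, with $L=S$ in the simply laced case. **As in [KV], we assume that $L$ is a group in types $B_2$ and $BC_2$.**

Define

$$(\Delta_0,T)=\begin{cases}(B_n,\ L)&\text{in types }B_n,\ BC_n,\\ (\Delta_s,\ S)&\text{otherwise,}\end{cases}\qquad R_0=\pi^{-1}(\Delta_0).$$

The root system $\Delta_0$ is reduced and irreducible of rank $n$. For $C_n,F_4,G_2$ it has type $D_n,D_4,A_2$ respectively. Note that $\Delta_0\subseteq R_0$ and $R_s\subseteq R_0$.

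We use three standard facts.

**(F1)** If $a,b\in R$ satisfy $\pi a\ne\pi b$, $(a,b)>0$ and $(a,a)\le(b,b)$, then $s_ba=a-b$. Indeed, the integer $(a,b^\vee)$ lies strictly between $0$ and $2$.

The short roots span $V$, so every non-short $c\in R$ has $(a,c)>0$ for some short $a$. Then $c=a-s_ca$ is a difference of short roots. In particular $Q=\mathbb Z\Delta_s=\mathbb Z\Delta_0$.

**(F2)** Join two distinct roots of $\Delta_0$ when their inner product is positive. This graph is connected. Indeed, if $\alpha,\beta$ are neither proportional nor orthogonal, the roots in their plane form a system $A_2$ or $B_2$, in which consecutive roots are joined. So $\pm\alpha,\pm\beta$ lie in one component, and irreducibility gives the claim.

**(F3)** Let $g$ be an odd map from $\Delta_0$ to an abelian group, with $g(\alpha+\beta)=g(\alpha)+g(\beta)$ whenever $\alpha,\beta,\alpha+\beta\in\Delta_0$. Then $g$ extends to a homomorphism on $Q$. To see this, extend from the simple roots and use induction on height.

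The next lemma is well known (cf. [N, Theorem 3.18]). Put $m=3$ in type $G_2$ and $m=2$ otherwise.

**Lemma 1.**

(a) $\Lambda_\gamma=-\Lambda_\gamma\subseteq S$ for every $\gamma$. The set $L$ is stable under multiplication by integers and contains $mS$. In type $BC$ it contains $D$.

(b) $T$ is a group and $R_0+T=R_0$. Outside type $C$, the set $L$ is a group.

*Proof.* If $(\beta,\gamma^\vee)=k$, then $\Lambda_\beta-k\Lambda_\gamma\subseteq\Lambda_\beta$ by (1). Taking $\beta=\gamma$ gives the symmetry and the assertion about integer multiples. Hence also $\Lambda_\beta+k\Lambda_\gamma\subseteq\Lambda_\beta$. Apply this to the following pairs.

- For $\gamma$ non-short, (F1) gives a short $\beta$ with $k=1$. So $S+\Lambda_\gamma\subseteq S$.
- A long $\beta$ and a short $\gamma$ with $k=m$ give $L+mS\subseteq L$.
- In type $BC$, the pair $\beta=e_1+e_2$, $\gamma=2e_1$ gives $L+D\subseteq L$.
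- Two roots of equal length with $k=1$ show that $\Lambda_\beta$ is a group. Such short roots exist outside types $B,BC$. Such long roots exist in $F_4$, in $G_2$, and in $B_n,BC_n$ for $n\ge3$.

The lemma follows, using $0\in L$, $0\in S$ and the assumption in types $B_2,BC_2$. ∎

**Kernels.** Let $A$ be an abelian group. Call $f:S\to A$ *admissible* if

$$f(-x)=-f(x),\qquad f(x+t)=f(x)+f(t)\qquad(x\in S,\ t\in T).$$

Outside types $B,BC$ this just means that $f$ is a homomorphism. For admissible $f$ and a homomorphism $\tau:Q\to A$, put

$$K(\tau,f)=\{\alpha+x\in R: f(x)=\tau(\alpha)\}.$$

**Cuts.** In types $B$ and $BC$, let $S/L$ be the set of cosets of $L$ contained in $S$. Each of them equals its negative, since $2S\subseteq L$. Take the vertex set $N=\{1,\dots,n\}\sqcup S/L$, whose elements we call *indices* and *cosets*. Give each root an edge:

$$\pm e_i+x\mapsto\{i,\ x+L\},\qquad \pm e_i\pm e_j+x\mapsto\{i,j\},\qquad \pm2e_i+x\mapsto\text{a loop at }i.$$

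For $P\subseteq N$, let $\operatorname{Cut}(P)$ be the set of roots whose edge does not join $P$ to $N\setminus P$.

> **Theorem.** The maximal closed subsystems of $R$ are exactly the following.
>
> **(I)** In all types: the kernels $K(\tau,f)$, where $A=\mathbb Z/p$ for a prime $p$, and $f$ is not identically zero on $T$.
>
> **(II)** Outside types $B,BC$: the lifts $\pi^{-1}(\Gamma)$, where $\Gamma$ is a maximal closed subsystem of $\Delta$, and either $\Gamma$ contains a short root or $L=S$.
>
> **(III)** In types $B,BC$: the sets $\operatorname{Cut}(P)$, where each of $P$ and $N\setminus P$ either contains an index or consists of a single coset.

Call a closed subsystem $\Psi$ **dense** if $R_s\subseteq\Psi+T$. We show in §3 that the dense maximal closed subsystems are those in (I). The others are treated in §§4–5.

## 3. Dense subsystems are kernels

**Lemma 2.** Let $\Psi,\Psi'$ be closed subsystems with $\Delta_s\subseteq\pi(\Psi)$. If $\Psi\cap R_s\subseteq\Psi'$, then $\Psi\subseteq\Psi'$.

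*Proof.* For non-short $c\in\Psi$, choose a short $a\in\Psi$ with $(a,c)>0$. Both $a$ and $s_ca$ lie in $\Psi\cap R_s$, so $c=a-s_ca\in\Psi'$. ∎

**Lemma 3.** Given $\tau$ and an admissible $f$, define $\chi:R\to A$ by $\chi(\alpha+x)=f(x)-\tau(\alpha)$. For every subgroup $A'\subseteq A$, the set $\chi^{-1}(A')$ is a closed subsystem. In particular, so is $K(\tau,f)$.

*Proof.* The map $\chi$ is odd. If three roots sum to zero, one of them has its $Y$-component in $T$. This is trivial when $T=S$, and in types $B,BC$ the three roots cannot all be short. By admissibility, the three values of $\chi$ sum to zero. Thus $\chi(a+b)=\chi(a)+\chi(b)$ whenever $a,b,a+b\in R$.

Now let $a=\alpha+x$, $b=\beta+y$ and $k=(b,a^\vee)$. If $x\notin T$, then $a$ is short and the type is $B$ or $BC$. In that case $k$ is even, $2x\in T$, and $f(x)=f(-x+2x)$ gives $f(2x)=2f(x)$. So whether or not $x\in T$, we have $f(y-kx)=f(y)-kf(x)$. Hence $\chi(s_ab)=\chi(b)-k\chi(a)$. The two identities prove the lemma. ∎

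**Proposition 4.** Let $\Psi$ be a dense closed subsystem.

(a) The set $H=\{t\in T:a+t\in\Psi\}$ is the same for all $a\in\Psi\cap R_0$, and it is a group. We call it the *period group* of $\Psi$.

(b) $\Psi=K(\tau,f)$ for some $\tau,f$ with values in $T/H$, where $f|_T$ is the quotient map.

(c) If $\Psi$ contains $c+T$ for some $c\in R$, then $\Psi=R$.

*Proof.* First, $R_0\subseteq\Psi+T$. Indeed, by (F1) a non-short $c\in R_0$ is a sum $a+b$ of short roots. Choose $t,u\in T$ with $a-t,\ b-u\in\Psi$. Their sum $c-t-u$ is a root by Lemma 1(b), so it lies in $\Psi$. In particular, $\Psi_0=\Psi\cap R_0$ projects onto $\Delta_0$.

(a) For $a\in\Psi_0$, put $H_a=\{t\in T:a+t\in\Psi\}$. Suppose that $a,b\in\Psi_0$ have adjacent projections in the graph (F2). Then $a-b\in\Psi$ by (F1). For $t\in T$, the roots $a+t$ and $b+t$ differ by $a-b$, so one lies in $\Psi$ if and only if the other does. Hence $H_a=H_b$.

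Any two vertices of the graph, equal or not, are joined by a walk of positive length. Such a walk lifts to $\Psi_0$ with any prescribed lifts of its endpoints. So $H_a=H$ does not depend on $a$. Finally $0\in H$, and if $t,u\in H$, then $u-t\in H_{a+t}=H$.

(b) For $a\in R_0$, the set

$$\chi(a)=\{t\in T:a-t\in\Psi\}$$

is nonempty, and by (a) it is a coset of $H$. The map $\chi:R_0\to T/H$ vanishes exactly on $\Psi_0$. It is odd and satisfies $\chi(a+t)=\chi(a)+t$ for $t\in T$. Since $\Psi$ is closed and $R_0+T=R_0$, we also have

$$\chi(a+b)=\chi(a)+\chi(b)\qquad(a,b,a+b\in R_0).$$

By (F3), there is a homomorphism $\tau:Q\to T/H$ with $\tau=-\chi$ on $\Delta_0$. For $x\in S$ and $\alpha\in\Delta_s$, put

$$f(x)=\chi(\alpha+x)-\chi(\alpha).$$

This does not depend on $\alpha$. For $x\in T$ it equals $x+H$. If $x\notin T$, the type is $B$ or $BC$, and any two non-proportional short roots $\alpha,\beta$ satisfy

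$$\chi(\alpha+x)-\chi(\beta+x)=\chi(\alpha-\beta)=\chi(\alpha)-\chi(\beta).$$

As $n\ge2$, this links all the short roots.

The properties of $\chi$ now give $f(x+t)=f(x)+f(t)$ and $f(-x)=\chi(-\alpha-x)-\chi(-\alpha)=-f(x)$. So $f$ is admissible. By construction, $\Psi$ and $K(\tau,f)$ have the same short roots. They are therefore equal, by Lemmas 2 and 3.

(c) Write $c=\gamma+x$. By (b), $f(x+t)=\tau(\gamma)=f(x)$ for all $t\in T$. So $T/H=f(T)=0$, and $\Psi=K(\tau,f)=R$. ∎

**Proof that the dense maximal closed subsystems are those in (I).** By Proposition 4, every dense closed subsystem is a kernel $K=K(\tau,f)$ with $f(T)=A$. Conversely, for such a kernel the map $\chi$ of Lemma 3 takes every value in $A$ on each coset $a+T\subseteq R_s$. So $K$ is dense. It remains to decide when $K$ is maximal.

If $A=0$, then $K=R$. If $A$ has a proper nonzero subgroup $A'$, then $K\subsetneq\chi^{-1}(A')\subsetneq R$. So maximality forces $A\cong\mathbb Z/p$.

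Now let $A=\mathbb Z/p$, so that $K\ne R$, and let $\Psi\supsetneq K$ be a closed subsystem. Then $\Psi$ is dense, and by Lemma 2 it contains a short root $a\notin K$. Choose $t\in T$ with $a+t\in K$. Then $f(t)\ne0$. The period group of $\Psi$ contains both $t$ and $\ker(f|_T)$, so it is $T$. By Proposition 4(c), $\Psi=R$. ∎

## 4. Outside types B and BC: lifts

Here $T=S$, so $\Psi$ is dense exactly when $\Delta_s\subseteq\pi(\Psi)$.

**Lemma 5.** If the gradient of a closed subsystem $\Psi$ generates $Q$, then $\Psi$ is dense.

*Proof.* This is a standard induction. Write a short root as $\alpha=\gamma_1+\dots+\gamma_k$ with $\gamma_i\in\pi(\Psi)$. We show by induction on $k$ that $\alpha\in\pi(\Psi)$. Some $(\alpha,\gamma_i)$ is positive. If $\alpha=\gamma_i$, we are done. Otherwise, by (F1), $s_{\gamma_i}\alpha=\alpha-\gamma_i$ is a short root and a sum of $k-1$ such terms. So it lies in $\pi(\Psi)$, and reflecting back gives $\alpha\in\pi(\Psi)$. ∎

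**Proof of the Theorem in these types.** Let $\Psi$ be maximal and not dense. By Lemma 5, $\Gamma=\Delta\cap\mathbb Z\pi(\Psi)$ is a proper closed subsystem of $\Delta$. Taking preimages under $\pi$ preserves closed subsystems and strict inclusions. Hence $\Psi=\pi^{-1}(\Gamma)$, and $\Gamma$ is maximal.

Now let $\Gamma$ be any maximal closed subsystem of $\Delta$. We decide when its lift is maximal.

Suppose that $\Gamma$ contains a short root or that $L=S$. Then $\pi^{-1}(\Gamma)$ contains a coset of $T$. A closed subsystem $\Psi'\supsetneq\pi^{-1}(\Gamma)$ has gradient strictly larger than $\Gamma$, so $\Delta\cap\mathbb Z\pi(\Psi')=\Delta$. By Lemma 5 and Proposition 4(c), $\Psi'=R$. Thus the lift is maximal.

Suppose instead that $\Gamma$ consists of long roots and $L\ne S$. The type is not $C_n$, because the long roots of $C_n$ lie properly inside the proper closed subsystem $C_1\times C_{n-1}$. So $L$ is a group. The closed subsystem $R\cap(Q+L)=\Delta+L$ then lies strictly between $\pi^{-1}(\Gamma)$ and $R$. ∎

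## 5. Types B and BC: cuts

Here $T=L$. Every $\operatorname{Cut}(P)$ is a closed subsystem. To see this, replace $P$ by its complement if necessary, so that the coset $L$ is not in $P$. Let $1_P:N\to\mathbb Z/2$ be the indicator function. Then $f(x)=1_P(x+L)$ is admissible, and $\operatorname{Cut}(P)=K(\tau,f)$ with $\tau(e_i)=1_P(i)$. So Lemma 3 applies.

Let $G(\Psi)$ be the graph on $N$ formed by the edges of the roots in $\Psi$. In $G(R)$, every index is joined to every other vertex, and no two cosets are joined. The condition in (III) therefore says that both sides of the cut are nonempty and connected in $G(R)$.

**Lemma 6.** If $\Psi$ is a closed subsystem and $G(\Psi)$ is connected, then $\Psi$ is dense.

*Proof.* Let $X_i$ be the set of cosets joined to the index $i$. Since $\Psi=-\Psi$, for $\xi\in X_i$ the set $\Psi$ meets both $e_i+\xi$ and $-e_i+\xi$. For $i\ne j$ we have two rules.

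- *If $i$ and $j$ are joined, then $X_i=X_j$.* Let $c=\varepsilon e_i+\eta e_j+x\in\Psi$, with signs $\varepsilon,\eta$. Adding $c$ to a root of $\Psi$ in $-\varepsilon e_i+\xi$ gives a root of $\Psi$ in $\eta e_j+\xi$. So $X_i\subseteq X_j$, and the reverse inclusion follows by symmetry.
- *If $\xi\in X_i\cap X_j$, then $i$ and $j$ are joined.* The difference of roots of $\Psi$ in $e_i+\xi$ and $e_j+\xi$ lies in $e_i-e_j+L\subseteq R$, hence in $\Psi$.

No two cosets are adjacent, so connectivity forces all the $X_i$ to coincide. Every coset has a neighbour, so $X_i=S/L$ for all $i$. This is density. ∎

**Proof of the Theorem in these types.** Let $\Psi$ be maximal and not dense. By Lemma 6, $G(\Psi)$ has a component $P\ne N$. Then $\Psi\subseteq\operatorname{Cut}(P)$, and $\operatorname{Cut}(P)\ne R$ because $G(R)$ is connected. So $\Psi=\operatorname{Cut}(P)$. If one side consisted of two or more cosets and no index, any coset $\xi$ on that side would give $\Psi\subsetneq\operatorname{Cut}(\{\xi\})\subsetneq R$. Hence $P$ is as in (III).

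Conversely, let $P$ be as in (III), and let $\Psi'\supsetneq\operatorname{Cut}(P)$ be a closed subsystem. Its graph contains the two connected sides and an edge between them, so $\Psi'$ is dense. Since $|N|\ge3$, one side contains an edge that is not a loop. A root $c$ with this edge satisfies $c+L\subseteq\operatorname{Cut}(P)$. By Proposition 4(c), $\Psi'=R$. ∎

The proof of the Theorem is complete.

## 6. The statements of Kus and Venkatesh

We now sort the list by gradient to obtain Theorems 3–9 of [KV]. Their $\mathbb Z$-linear functions are our homomorphisms on $Q$.

In reduced types, they call a gradient *semi-closed* if it is not closed and closure fails only for two short roots with long sum. This is the same as "not closed". Indeed, by (F1), closure can fail only for $\alpha,\beta$ with $(\alpha,\beta)\ge0$, and then $\alpha+\beta$ is longer than both.

### 6.1. Outside types B and BC

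The lifts (II) have proper closed gradient. The gradient of a kernel (I) contains $\Delta_s$, so it is either $\Delta$ or not closed. Thus (II) lists the maximal closed subsystems with proper closed gradient. This is **[KV, Theorem 8]** in these types.

For a kernel (I), $H=\ker f$ is an arbitrary maximal subgroup of $S$. Identify $A$ with $S/H$. Then $\tau:Q\to S/H$ is an arbitrary homomorphism, and

$$K=\bigcup_{\alpha\in\Delta}\bigl(\alpha+(\tau(\alpha)\cap\Lambda_\alpha)\bigr).\tag{2}$$

The gradient is $\Delta$ exactly when $\tau(\beta)\cap L\ne\emptyset$ for all long $\beta$. This is **[KV, Theorem 6]**.

Since $L$ is stable under multiplication by integers, its image in $S/H$ is zero or everything. So the gradient is semi-closed exactly when $L\subseteq H$ and $\tau(\beta)\ne0$ for some long $\beta$. In that case $mS\subseteq L$ forces $[S:H]=m$, and

$$K=\bigcup_{\alpha\text{ short}}(\alpha+\tau(\alpha))\ \cup\bigcup_{\beta\text{ long},\ \tau(\beta)=0}(\beta+L).$$

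- In $C_n$ and $G_2$, all long roots are congruent up to sign modulo $mQ$. They are $\pm2e_i$ in $C_n$, and $\pm\beta,\ \pm(\beta+3\alpha),\ \pm(2\beta+3\alpha)$ in $G_2$ with simple roots $\alpha,\beta$. So the condition on $\tau$ is that $\tau(\gamma)\ne-\tau(\gamma')$ for all short $\gamma,\gamma'$ with long sum, and $K$ has only short roots. This is **[KV, Theorem 3]**.
- In $F_4$ we have $e_1+e_2+e_3+e_4\in2Q$, so $I=\{i:\tau(e_i)\ne0\}$ has even size. The map $\tau$ kills the long root $\pm e_i\pm e_j$ exactly when both or neither of $i,j$ lie in $I$. So the condition on $\tau$ is $|I|=2$. This is **[KV, Theorem 4]**.

### 6.2. Types B and BC

Let $J$ be the set of indices in $P$, and let $Z_1$ be the union of the cosets in $P$. Put $Z_2=S\setminus Z_1$. Then $\operatorname{Cut}(P)$ consists of all divisible roots together with

$$\pm e_j+Z_1\ \ (j\in J),\qquad \pm e_i+Z_2\ \ (i\notin J),\qquad \pm e_i\pm e_j+L\ \ (i,j\in J\text{ or }i,j\notin J).$$

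The cuts in (III) are of three kinds.

**(i) All cosets lie on one side,** say $Z_1=S$. Then $J$ is a proper subset of $\{1,\dots,n\}$, and it must be nonempty unless $S=L$. The cut is the lift of its gradient $\Gamma_J$, which contains a short root exactly when $J\ne\emptyset$. The Theorem for $Y=0$ shows that the $\Gamma_J$, for $J$ proper, are exactly the maximal closed subsystems of $\Delta$.

**(ii) Both the cosets and the indices are split.** Then $J$ is nonempty and proper, and $Z_1,Z_2$ are nonempty. The gradient contains $\Delta_s$ but not all long roots, so it is not closed.

**(iii) The cosets are split and the indices are not.** Then $S\ne L$, and the cut is obtained from $R$ by deleting $\Delta_s+\xi$ for a single coset $\xi$. The gradient is $\Delta$.

For a kernel (I), put $Z=f^{-1}(0)$ and $H=Z\cap L$. As $Q$ is free and $f(L)=A$, there is a homomorphism $\sigma:Q\to L$ with $f\sigma=\tau$. The kernel consists of

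$$\alpha+\sigma(\alpha)+Z,\qquad \beta+\sigma(\beta)+H,\qquad \gamma+\bigl((\sigma(\gamma)+H)\cap D\bigr),\tag{3}$$

for $\alpha$ short, $\beta$ long and $\gamma$ divisible. Here $H$ is a maximal subgroup of $L$, and

$$H\subseteq Z=-Z\subseteq S,\qquad Z\cap\xi\text{ is exactly one }H\text{-coset for each }\xi\in S/L.\tag{4}$$

Conversely, every such triple $(H,Z,\sigma)$ occurs, because $f(z+t)=t+H$ (for $z\in Z$, $t\in L$) is well defined and admissible.

The cuts (iii) also have the form (3). Choose $y\in S\setminus\xi$, and take $H=L$, $\sigma(e_i)=y$ and $Z=(S\setminus\xi)-y$.

In type $B$, kind (i) is therefore **[KV, Theorem 8]** and kind (ii) is **[KV, Theorem 5]**. Kind (iii) and the kernels are the subsystems with full gradient. They give **[KV, Theorem 7]**, with the correction in §6.3.

The parameters in type $BC$ are the same as in type $B$. The cuts acquire all divisible roots. In (3), the set attached to a divisible root $\gamma=\beta+\beta'$ is the sum of the sets attached to the long roots $\beta,\beta'$, intersected with $D$. So kind (i), kind (ii), and kind (iii) together with the kernels are the three cases of **[KV, Theorem 9]**.

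Kus and Venkatesh also allow $\sigma(e_i)\in y+L$ for a fixed $y\in S$ when $H\ne L$, so that (4) is to be read with $S-y$ in place of $S$. This gives the same list. The isometry $\alpha+x\mapsto\alpha+x-\sigma(\alpha)$ replaces $S$ by $S-y$, keeps $L$, and reduces to the case $\sigma=0$. These subsystems are therefore maximal and dense, so they belong to (I).

### 6.3. A correction in type B

Two conventions are implicit in [KV]. In Theorem 5 both $Z_1$ and $Z_2$ must be nonempty. In Theorem 7 with $H=L$, the set $Z$ must be maximal among *proper* unions of cosets.

For $H\ne L$, Theorem 7 needs an actual correction. It asks that $Z$ be a union of $H$-cosets, maximal subject to $H\subseteq Z=-Z$ and to $x+x'\notin L$ for $x,x'\in Z$ in different $H$-cosets. Since $2x'\in L$, the last condition says that $Z$ contains *at most* one $H$-coset in each $L$-coset. The proof there infers "exactly one" from maximality, but this does not follow.

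For example, take $\Delta=B_n$, $S=\mathbb Z$, $L=2\mathbb Z$, $H=Z=4\mathbb Z$ and $\sigma=0$. The set $Z$ is maximal in the stated sense. Adding the class of $2$ fails because $0+2\in L$, and adding the classes of $\pm1$ fails because $1+(-1)\in L$. Yet

$$\Delta+4\mathbb Z\ \subsetneq\ \Delta+2\mathbb Z\ \subsetneq\ R$$

is a chain of closed subsystems. The correct condition is (4).

The solutions of (4) can be read off from $f(2x)=2f(x)$. If $[L:H]$ is odd, the only one is $Z=\{x\in S:2x\in H\}$. If $[L:H]=2$, solutions exist exactly when $2S\subseteq H$, and then an $H$-coset may be chosen freely in each $\xi\ne L$.

### 6.4. The toroidal case

**Corollary** ([KV, §8]). Let $\Delta$ be reduced, with simple roots $\alpha_1,\dots,\alpha_n$, and let $R=\Delta+\mathbb Z^k$. The maximal closed subsystems with proper gradient are the sets $\Gamma+\mathbb Z^k$, with $\Gamma$ maximal closed in $\Delta$. Those with full gradient correspond bijectively to the triples $(q,(b_i),U)$, where $q$ is prime, $(b_i)\in\{0,\dots,q-1\}^n$, and $U$ is a $k\times k$ matrix in Hermite normal form with determinant $q$.

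*Proof.* Here $S=L=T=\mathbb Z^k$, so every cut is of kind (i), and every kernel (I) has full gradient. This gives the first assertion. The kernels are the sets $\bigcup_\alpha(\alpha+\tau(\alpha))$, where $H\subseteq\mathbb Z^k$ has prime index $q$ and $\tau\in\operatorname{Hom}(Q,\mathbb Z^k/H)$. Such a set determines $H$ and $\tau$.

By the existence and uniqueness of the Hermite normal form, the subgroups $H$ correspond bijectively to the matrices $U$, with $H$ the row lattice of $U$. Exactly one diagonal entry of $U$, say the $\ell$-th, equals $q$. The $\ell$-th standard basis vector $\delta_\ell$ generates $\mathbb Z^k/H$. So $\tau$ corresponds to the unique tuple $(b_i)$ with $\tau(\alpha_i)=b_i\delta_\ell+H$. ∎
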